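\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{cont}[thm]{Contents}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GW}{\widehat{\mathrm W}}
\newcommand{\W}{\mathrm W}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Wel}{Wel}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The arithmetic Yau--Zaslow formula in all classes]{A sharp Fubini theorem and the arithmetic Yau--Zaslow formula in all classes}
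\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how far the motivic Euler characteristic is from satisfying Fubini's theorem over a field of characteristic zero. The possible errors form the ideal of the Grothendieck--Witt ring generated by the elements $\qf n-1$, where $n$ is a positive integer. For fibrations with enough vertical vector fields we prove a localisation formula with no error. We deduce an exact arithmetic Yau--Zaslow formula for every nef and big class on a $K3$ surface, of any divisibility, with no hypothesis on the curves in the linear system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $L$ be a nef and big line bundle on a $K3$ surface $X$, with $L^2=2g-2$. When $L$ is divisible, the linear system $|L|$ contains reducible and non-reduced curves, and its rational curves have to be counted with multiplicities. Over the complex numbers the resulting count is known.

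\begin{thm}[Complex Yau--Zaslow formula in all classes, \cite{YZ}, \cite{Be}, \cite{KMPS}]\label{complex}
The genus $0$ BPS number of $(X,L)$ does not depend on the divisibility of $L$. It is the coefficient of $t^g$ in $\prod_{m\geq1}(1-t^m)^{-24}$.
\end{thm}

For primitive classes, Kharlamov and R\u asdeaconu \cite{KR} found a real analogue. Pajwani and P\'al \cite{PP} then refined both formulas over a field $k$ of characteristic $0$, using the motivic Euler characteristic $\chi$, which takes values in the Grothendieck--Witt ring $\GW(k)$. They assume that $L$ is primitive, that all members of $|L|$ are geometrically integral, and that the rational members are nodal. Their formula holds in a quotient of $\GW(k)$ which retains the rank, the signatures and part of the discriminant.

One reason for this quotient is the lack of a Fubini theorem. If all fibres of a morphism have $\chi=0$, the total space need not. In \cite{PP} the error is shown to be torsion, and its discriminant is controlled by means of Saito's $\epsilon$-factors \cite{Sa}. Our first result determines all possible errors.

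\begin{notn}
Let $\fa(k)\subset\GW(k)$ be the ideal generated by the elements $\qf n-1$, for $n=1,2,3,\dots$
\end{notn}

\begin{thm}[Sharp Fubini theorem]\label{fubini}
Let $k$ be a field of characteristic $0$.
\begin{enumerate}
\item[$(i)$] Let $V\to Y$ and $V'\to Y$ be morphisms of varieties. Suppose that $\chi_{k(y)}(V_y)\equiv\chi_{k(y)}(V'_y)$ modulo $\fa(k(y))$ for every closed point $y$ of $Y$. Then $\chi(V)\equiv\chi(V')$ modulo $\fa(k)$.
\item[$(ii)$] Every element of $\fa(k)$ equals $\chi(V)$ for some variety $V\to\A^1$ all of whose fibres have $\chi=0$.
\end{enumerate}
In particular, the na\"ive Fubini theorem holds over $k$ if and only if every positive integer is a square in $k$.
\end{thm}

Our second result is the arithmetic counterpart of Theorem \ref{complex}.

\begin{notn}\label{intronotn}
Let $X$ and $L$ be defined over $k$, and write $\chi(X)=\qf{a_1}+\dots+\qf{a_{24}}$. Let $M$ be the moduli space of stable one-dimensional sheaves on $X$ with first Chern class $L$ and $h^0-h^1=1$. Let $\pi:M\to|L|$ be the support map, with fibres $M_C$. A closed point $C$ of $|L|$ is a \emph{rational cycle} if all its geometric components are rational curves. Let $R(L)$ be the finite set of rational cycles. For $C\in R(L)$, let $w(C)\in\GW(k(C))$ be $\qf{-1}^g$ times the local index of $d(h\circ\pi)$ along $M_C$, where $h$ is a general function near $C$. We show in Theorem \ref{localisation} that this does not depend on $h$.

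Suppose that $C$ is reduced and nodal. A \emph{tree} over $C$ is a partial normalisation of the geometric curve which is connected and of arithmetic genus $0$. These are the genus $0$ stable maps with image cycle $C$, and they form a finite \'etale $k(C)$-scheme $\mathcal T(C)$. For a closed point $T$ of $\mathcal T(C)$ set
$$\Wel(T)=\prod_p\qf{N_{k(p)/k(T)}(\alpha_p)}\in\GW(k(T)).$$
Here $p$ runs over the nodes of $C_{k(T)}$ which $T$ separates, and $k(p)(\sqrt{\alpha_p})$ is the field of definition of the two branches at $p$. For integral curves this is the weight used in \cite{KLSW}.
\end{notn}

\begin{thm}[Arithmetic Yau--Zaslow formula in all classes]\label{main}
Let $X$ be a $K3$ surface over a field $k$ of characteristic $0$, and let $L$ be any nef and big line bundle on $X$, with $L^2=2g-2$.
\begin{enumerate}
\item[$(i)$] The sum $\sum_{C\in R(L)}\Tr_{k(C)/k}w(C)$ is the coefficient of $t^g$ in
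$$\prod_{m=1}^\infty\ \prod_{i=1}^{24}\ \sum_{j=0}^\infty\qf{j!\,(-ma_i)^j}\,t^{mj}\in\GW(k)[[t]].$$
\item[$(ii)$] For every rational cycle $C$ we have $w(C)\equiv\qf{-1}^g\chi_{k(C)}(M_C)$ modulo $\fa(k(C))$.
\item[$(iii)$] If $C$ is reduced and nodal, then $w(C)=\sum_{T\in\mathcal T(C)}\Tr_{k(T)/k(C)}\Wel(T)$.
\end{enumerate}
\end{thm}

So the count is independent of the divisibility of $L$ in the whole ring $\GW(k)$. By $(ii)$, the weight $w(C)$ refines the sheaf-theoretic genus $0$ BPS multiplicity of Katz \cite{Ka}, and $(iii)$ matches it with a count of stable maps for nodal curves. As in Beauville's argument \cite{Be}, we compute $\chi(M)$ in two ways. There are four steps:
\begin{enumerate}
\item[$(i)$] an exact formula for normal crossing fibrations over $\PP^1$, obtained from quadratic reciprocity on a polar curve, which yields Theorem \ref{fubini};
\item[$(ii)$] a localisation of $\chi(M)$ to the rational cycles, in which the local index replaces the Euler characteristic of the fibre;
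\item[$(iii)$] a comparison of $M$ with the Hilbert scheme $X^{[g]}$;
\item[$(iv)$] a G\"ottsche formula in $\GW(k)$.
\end{enumerate}

Step $(i)$ is related to Levine's quadratic Riemann--Hurwitz formula \cite{Le}, and to the conductor formulas of \cite{LPS} and \cite{Az}, where correction terms of the form $\qf n-1$ occur for special singularities. Over $\mathbb R$, the resulting calculus is that of the algebraically constructible functions of \cite{MP}. Hypotheses on the constants of $k$ also appear in the recent work of P\'al \cite{Pa} on intersection cohomology and symmetric powers, which assumes $\overline{\mathbb Q}\subset k$. The vanishing used in step $(ii)$ is an elementary case of the cosection principle of \cite{KL}. Step $(iii)$ applies a theorem of Markman \cite{Ma} in the way that Frei \cite{Fr} did for \'etale cohomology, and step $(iv)$ is read off from the work of Nakajima and Grojnowski.

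Two questions are left open. For non-reduced $C$ we do not compare $w(C)$ with a quadratic virtual count of stable maps. Moreover, step $(iii)$ is special to moduli spaces of sheaves, and does not show that $\chi$ is a birational invariant of all Calabi--Yau varieties.

\begin{cont}
Section 2 collects what we need about $\chi$ and local indices. In Section 3 we prove Theorem \ref{fubini} and the localisation theorem. Section 4 applies the latter to $M$ and computes the weights of nodal curves. Section 5 carries out steps $(iii)$ and $(iv)$. In Section 6 we deduce Theorem \ref{main} and specialise it to real closed fields.
\end{cont}

\subsection{Notation and conventions}
\begin{itemize}
\item All fields have characteristic $0$. A variety is a reduced separated scheme of finite type, and $\chi$ of a scheme means $\chi$ of its reduction.
\item We write $\mathbb H=\qf1+\qf{-1}$ and $\W(k)=\GW(k)/(\mathbb H)$. An element of $\GW(k)$ is determined by its rank and its class in $\W(k)$. The elements of $\fa(k)$ have rank $0$, so we also regard $\fa(k)$ as an ideal of $\W(k)$.
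\item $\Tr$ denotes the transfer along the field trace. By the projection formula, $\Tr_{k'/k}\fa(k')\subset\fa(k)$.
\item $e(V)$ is the rank of $\chi(V)$, that is, the usual Euler characteristic.
\item $K_0(\mathrm{Var}/Y)$ is the Grothendieck ring of varieties over $Y$. For $z$ in this ring, $z_y$ is its fibre at $y$, and $\chi(z)$ is the motivic Euler characteristic of its total space.
\end{itemize}

\section{The motivic Euler characteristic and local indices}
In this section we recall the two invariants used in the paper and prove two vanishing lemmas.

The motivic Euler characteristic is a ring homomorphism $\chi=\chi_k:K_0(\mathrm{Var}_k)\to\GW(k)$. It commutes with field extension, and $\chi_k(V)=\Tr_{k'/k}\chi_{k'}(V)$ when $V$ is a variety over a finite extension $k'$. For $V$ smooth and projective, $\chi(V)$ is the Euler number of the tangent bundle. It is also the class of the Poincar\'e pairing on the even de Rham cohomology, minus the hyperbolic form whose rank is the dimension of the odd cohomology. In particular it vanishes in $\W(k)$ when $\dim V$ is odd. See \cite{Le}, \cite{LR} and Sections 2 and 4 of \cite{PP}.

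\begin{defn}\label{index}
Let $U$ be smooth of even dimension $n$. Let $E$ be a vector bundle of rank $n$ with a relative orientation, that is, with a square root of $\det E\otimes\omega_U$. Let $\sigma$ be a section of $E$. Let $Z\subset U$ be closed and proper over $k$, and suppose that $Z$ contains all zeros of $\sigma$ in some neighbourhood of $Z$. The \emph{local index} $\ind_Z(\sigma)\in\GW(k)$ is the degree of the Euler class of $\sigma$ with support in $Z$. It has the following properties (\cite{BW}, \cite{DJK}, \cite{Le}).
\begin{enumerate}
\item[(E1)] It is additive over disjoint unions, vanishes if $\sigma$ has no zero on $Z$, and commutes with field extension. It depends only on the zeros of $\sigma$ in $Z$ and on an \'etale neighbourhood of them. If $U$ is defined over a finite extension $k'$, the index over $k$ is the transfer of the index over $k'$.
\item[(E2)] It is constant in a family of oriented bundles and sections parametrised by $\A^1$, provided that all zeros near $Z\times\A^1$ lie in $Z\times\A^1$.
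\item[(E3)] For $U=Z$ projective it does not depend on $\sigma$. It is then called the Euler number of $E$.
\end{enumerate}
For a line bundle $A$, the bundle $\Omega^1_U\otimes A^2$ is oriented by $\omega_U\otimes A^n$. If $\sigma=\sum\sigma_i\,dx_i$ in local coordinates and a local trivialisation of $A$, the index at a simple zero $x$ is $\Tr_{k(x)/k}\qf{\Jac_x\sigma}$, where $\Jac_x\sigma=\det(\partial\sigma_i/\partial x_j)(x)$.
\end{defn}

\begin{lemma}\label{PH}
Let $V$ be smooth and projective of even dimension $n$. For every line bundle $A$, the Euler number of $\Omega^1_V\otimes A^2$ equals $\chi(V)$ in $\W(k)$.
\end{lemma}
\begin{proof}
By the comparison of Euler numbers in \cite{BW}, the Euler number of a bundle $E$ oriented by $\mathcal L$ is the alternating sum of the Serre duality pairings on the spaces $H^i(V,\wedge^jE^\vee\otimes\mathcal L)$. Only the term $i=j=n/2$ survives in $\W(k)$. In our case $\wedge^{n/2}E^\vee\otimes\mathcal L=\wedge^{n/2}T_V\otimes\omega_V$, and neither this bundle nor its pairing involves $A$. So we may take $A=\OO_V$. A bundle of even rank and its dual have the same Euler class by \cite{Le}, and the Euler number of $T_V$ is $\chi(V)$.
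\end{proof}

\begin{lemma}\label{cosection}
In Definition \ref{index}, suppose that near $Z$ there is a surjection $\rho:E\to\OO_U$ with $\rho(\sigma)=0$. Then $\ind_Z(\sigma)=0$.
\end{lemma}
\begin{proof}
Let $K=\ker\rho$. The bundles $E_t=\{(s,a)\in E\oplus\OO:\rho(s)=ta\}$ all have determinant $\det K$ and carry the section $(\sigma,0)$. We have $E_1=E$ and $E_0=K\oplus\OO$. On $K\oplus\OO$, the sections $(\sigma,t)$ join $(\sigma,0)$ to a section without zeros. Now apply (E2) twice.
\end{proof}

\begin{lemma}\label{vectorfield}
If a projective scheme $V$ has a vector field without zeros, then $\chi(V)=0$.
\end{lemma}
\begin{proof}
The vector field is an element $v$ of the Lie algebra of the smooth connected group $G=\mathrm{Aut}^0(V)$. It lies in the Lie algebra of no stabiliser. Hence $v$ has no zero on any $G$-variety mapping equivariantly to $V$. We show by induction on the dimension that every such projective variety $Y$ has $\chi(Y)=0$.

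Let $Y'\to Y$ be a $G$-equivariant projective resolution which is an isomorphism over the smooth locus (\cite{Ko}, Chapter 3), and let $E$ be the preimage of $Y_{sing}$. Then $[Y]=[Y']-[E]+[Y_{sing}]$. The first term has $\chi=0$, because its tangent bundle has a section without zeros. The other two have smaller dimension.
\end{proof}

\section{Fubini theorems}
We first prove an exact formula over $\PP^1$, in which the multiplicities of the fibres appear through their square classes. These square classes are the only source of error in Fubini's theorem.

\subsection{Fibrations over the projective line}

\begin{notn}\label{sncnotn}
Let $P\in k[t]$ be separable of even degree, and let $S\subset\PP^1$ be its set of zeros. Let $V$ be smooth and projective of pure dimension $n$, and let $f:V\to\PP^1$ be flat, and smooth outside $S$. Suppose that the fibre over each $c\in S$ is $\sum_{i\in I_c}N_iD_i$, where the $D_i$ are smooth and meet transversally. For $\emptyset\neq J\subset I_c$ put $D_J=\bigcap_{i\in J}D_i$ and $N_J=\prod_{i\in J}N_i$. Put $D_\emptyset=V$.
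\end{notn}

We use the reciprocity law of \cite{GHKS}. Let $\eta$ be a non-zero rational differential on a smooth projective curve. At a closed point $x$ write $\eta=uz^jdz$, with $z$ a uniformiser and $u$ a unit. Set $\partial_x\eta=\qf{u(x)}$ if $j$ is odd, and $\partial_x\eta=0$ otherwise. Then
$$\sum_x\Tr_{k(x)/k}\partial_x\eta=0\quad\text{in }\W(k).$$

\begin{prop}\label{RH}
There is an equality in $\W(k)$:
$$\chi(V)+\sum_{c\in S}\Tr_{k(c)/k}\Big(\qf{P'(c)}^n\sum_{\emptyset\ne J\subset I_c}\qf{N_J}\,\chi_{k(c)}(D_J)\Big)=0.$$
\end{prop}
\begin{proof}
Let $D$ be the union of all the $D_i$. The line bundle $\mathcal F=f^*\Omega^1_{\PP^1}(\log S)$ is a subbundle of $\Omega^1_V(\log D)$, since $f$ is smooth outside $D$ and the $N_i$ are non-zero in $k$. The form $dt/P$ generates $\Omega^1_{\PP^1}(\log S)$ on $\A^1$ and has even order at $\infty$. So $\mathcal F$ is locally generated by a form $\omega$ which is a square times $f^*(dt/P)$. Over $\A^1$ we take $\omega=f^*(dt/P)$.

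Choose $A$ such that $\Omega^1_V\otimes A^2$ is globally generated, and let $\sigma$ be a general section. By Bertini's theorem, for every $J$, including $J=\emptyset$, the restriction $\sigma_J\in H^0(\Omega^1_{D_J}\otimes A^2)$ has only simple zeros, and none of them lies on a smaller stratum. When $\dim D_J=0$, every point of $D_J$ counts as a zero with Jacobian $1$.

Let $\Gamma$ be the zero scheme of the image of $\sigma$ in $(\Omega^1_V(\log D)/\mathcal F)\otimes A^2$. Again by Bertini's theorem, $\Gamma$ is smooth of dimension $1$ outside $D$. Locally, trivialise $A$, complete $\omega$ to a frame $\omega,q_2,\dots,q_n$ of $\Omega^1_V(\log D)$, and write
$$\sigma=\mu\,\omega+\phi_2q_2+\dots+\phi_nq_n.$$
Then $\Gamma$ is defined by $\phi_2=\dots=\phi_n=0$. The form $\sigma$ has no residues, whereas $\omega$ has residue $N_i/P'(c)$ along $D_i$. Hence $\mu$ vanishes on $\Gamma\cap D$.

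\emph{The zeros of $\mu$ on $\Gamma$.} These are the zeros of $\sigma$ as a section of $\Omega^1_V(\log D)\otimes A^2$. Let $x$ be a closed point lying on exactly the divisors $D_i$ with $i\in J$. Choose coordinates $x_i$ $(i\in J)$ and $y_j$ at $x$, with $D_i=\{x_i=0\}$. Write $\sigma=\sum\sigma_i\,dx_i+\sum\tau_j\,dy_j$. In the frame $dx_i/x_i$, $dy_j$ its components are $x_i\sigma_i$ and $\tau_j$. So $x$ is a zero if and only if it is a zero of $\sigma_J$. In that case $\sigma_i(x)\neq0$, since $x$ is not a zero of $\sigma_{J\setminus\{i\}}$. The Jacobian of these components at $x$ is therefore
$$\Delta=\Jac_x(\sigma_J)\prod_{i\in J}\sigma_i(x)\neq0.$$
Thus $\mu,\phi_2,\dots,\phi_n$ are coordinates at $x$. It follows that $\Gamma$ is a smooth projective curve, possibly empty or disconnected, that it meets $D$ in a finite set, and that $\mu$ has simple zeros on it.

\emph{A differential on $\Gamma$.} Define a rational differential $\theta$ on $\Gamma$ by requiring
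$$\theta\wedge d\phi_2\wedge\dots\wedge d\phi_n=\omega\wedge q_2\wedge\dots\wedge q_n$$
along $\Gamma$, and put $\eta=\mu^{n+1}\theta$. Changing the $q_j$ leaves $\mu|_\Gamma$ unchanged and multiplies $\theta$ by the square of a determinant. Changing $\omega$ by a square, or changing the trivialisation of $A$, multiplies $\mu$ and $\theta$ by squares. So $\eta$ is well defined up to squares. It has even order away from the zeros of $\mu$.

Let $x$ be a zero of $\mu$ as above, and let $m=|J|$. Write $\omega\wedge q_2\wedge\dots\wedge q_n=u\,dx\wedge dy/\prod x_i$ with $u$ a unit. At $x$ we then have $d\mu\wedge d\phi_2\wedge\dots\wedge d\phi_n=u^{-1}\Delta\,dx\wedge dy$. Comparing the coefficients of $dx_i/x_i$ in $\sigma=\mu\omega$ gives $x_i\sigma_i=\mu N_i/P'(c)+O(\mu^2)$ on $\Gamma$. To leading order, therefore,
$$\theta=\frac{u(x)^2\,d\mu}{\Delta\prod_{i\in J}x_i}=\frac{u(x)^2\,P'(c)^m}{N_J\Jac_x(\sigma_J)}\cdot\frac{d\mu}{\mu^m},$$
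where the factors $N_J$ and $P'(c)^m$ are omitted if $J=\emptyset$. Hence $\partial_x\eta=0$ if $n-m$ is odd, and $\partial_x\eta=\qf{P'(c)^nN_J\Jac_x(\sigma_J)}$ if $n-m$ is even.

Now sum over $x$ and apply the reciprocity law. If $\dim D_J=n-m$ is even, the indices of the zeros of $\sigma_J$ add up to $\chi(D_J)$ by Lemma \ref{PH}. If it is odd, then $\chi(D_J)=0$ in the Witt ring. This is the stated formula.
\end{proof}

\begin{cor}\label{quadrature}
For every $z\in K_0(\mathrm{Var}/\PP^1)$ there are a coordinate $t$ and a separable polynomial $P\in k[t]$ such that
$$\chi(z)=\sum_{P(c)=0}\Tr_{k(c)/k}\big(\qf{P'(c)}\,\chi_{k(c)}(z_c)\big)\quad\text{in }\W(k)/\fa(k).$$
\end{cor}
\begin{proof}
By resolution of singularities and induction on the dimension, $z$ is an integral combination of classes of two kinds. Those of the first kind lie over a closed point. Those of the second kind are flat morphisms $V\to\PP^1$, with $V$ smooth, projective and irreducible, whose fibres have simple normal crossing support. Let $S_0$ be a finite set of closed points containing the images of the former and the critical values of the latter. Choose $t$ with $\infty\notin S_0$, and let $P_0$ be the monic separable polynomial with zero set $S_0$. Put
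$$P=P_0\cdot\big(P_0'+(t^2+a)P_0\big).$$
This has even degree, and it is separable for general $a\in k$. For $c\in S_0$ the value $P'(c)=P_0'(c)^2$ is a square.

For this $P$ the formula is clear for classes of the first kind. Let $V$ be of the second kind and of dimension $n$. Since $\chi(D_J)$ is hyperbolic unless $|J|\equiv n$ modulo $2$, inclusion--exclusion gives
$$\chi_{k(c)}(V_c)=(-1)^{n-1}\sum_{\emptyset\ne J\subset I_c}\qf{N_J}\,\chi_{k(c)}(D_J)\quad\text{in }\W(k(c))/\fa(k(c)).$$
If $n$ is odd, then $\chi(V)=0$ in $\W(k)$, and Proposition \ref{RH} shows that the right hand side of the formula vanishes as well. If $n$ is even, Proposition \ref{RH} gives $\chi(V)=\sum_c\Tr_{k(c)/k}\chi_{k(c)}(V_c)$ in $\W(k)/\fa(k)$. The factors $\qf{P'(c)}$ may be inserted here. Indeed, they are trivial for $c\in S_0$, and for $c\notin S_0$ the fibre is smooth of odd dimension.
\end{proof}

\subsection{The sharp Fubini theorem}

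\begin{proof}[Proof of Theorem \ref{fubini}$(i)$]
Let $z\in K_0(\mathrm{Var}/Y)$ satisfy $\chi_{k(y)}(z_y)\in\fa(k(y))$ for all closed points $y$. We prove that $\chi(z)\in\fa(k)$ by induction on $\dim Y$, for all fields at once. In dimension $0$ this holds because transfers preserve $\fa$.

In general, by additivity we may assume that $Y$ is affine, irreducible and of positive dimension. Choose a dominant morphism $Y\to\PP^1$, and let $z'$ be $z$ regarded as a class over $\PP^1$. For every closed point $c$ of $\PP^1$, the induction hypothesis for $Y_c$ gives $\chi_{k(c)}(z'_c)\in\fa(k(c))$. By Corollary \ref{quadrature}, the Witt class of $\chi(z)$ lies in $\fa(k)$. Its rank is $0$ by the classical Fubini theorem for $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fubini}$(ii)$]
We have $\chi(\Spec k[y]/(y^2-a))=\qf2+\qf{2a}$ for $a\neq0$. Taking $a=2$ shows that $\qf2$ lies in the image of $\chi$, and so $\chi$ is surjective. Let $\mathfrak f$ be the set of values $\chi(z)$, where $z\in K_0(\mathrm{Var}/\A^1)$ has $\chi=0$ on every fibre. By surjectivity $\mathfrak f$ is an ideal. An elliptic curve with its origin removed has $\chi=-1$. Using it in place of $-1$, we see that each element of $\mathfrak f$ is realised by an actual variety over $\A^1$. Since $\qf{mn}-1=\qf m(\qf n-1)+(\qf m-1)$, it suffices to show that $\qf n-1\in\mathfrak f$ for odd $n$ and for $n=2$. Elements of $\mathfrak f$ have rank $0$, so we may compute them in $\W(k)$.

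Let $n$ be odd. The fibre of $\{x^n=t\}$ over any $t\neq0$ has $\chi=\qf n+\frac{n-1}2\mathbb H$. Choose $\gamma\in K_0(\mathrm{Var}_k)$ with this Euler characteristic. Over $\mathbb G_m\subset\A^1$ put
$$z=\big([x^n=t]-\gamma\big)\cdot[y^2=1-t].$$
All its fibres have $\chi=0$. Each of the curves $\{y^2=1-x^n,\ x\ne0\}$ and $\{y^2=1-t,\ t\neq0\}$ is a smooth projective curve with three rational points removed. Therefore $\chi(z)=3(\qf n-1)$. As $n$ is a sum of four squares, we have $4(\qf n-1)=0$. So $\qf n-1\in\mathfrak f$.

For $n=2$, choose $\gamma$ with $\chi(\gamma)=\qf2$, and over $\A^1$ put
$$z=[x^4-4x=t]-\gamma\cdot[y^2=t^3+27]-[\PP^1\times\A^1].$$
The polynomial $x^4-4x-t$ has discriminant $-256(t^3+27)$, and the traces of $1,x,x^2,x^3$ are $4,0,0,12$. In the trace form, $x$ and $x^2$ thus span a hyperbolic plane orthogonal to $1$. So for $t^3\neq-27$ the trace form is $\qf1+\qf{t^3+27}+\mathbb H$, and $\chi(z_t)=0$. For $t=-3\zeta$ with $\zeta^3=1$, replacing $x$ by $\zeta x$ turns the polynomial into $\zeta(x-1)^2(x^2+2x+3)$. Its reduced zero scheme has $\chi=\qf1+\qf2+\qf{-1}$, and again $\chi(z_t)=0$. Finally, $\A^1$ and the affine curve $y^2=t^3+27$ both have Witt class $-1$. Hence $\chi(z)=\qf2-1$.
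\end{proof}

The last assertion of Theorem \ref{fubini} follows, since $\qf n=1$ if and only if $n$ is a square.

\subsection{An exact Fubini theorem in the presence of vector fields}

\begin{notn}\label{abnotn}
Let $\pi:M\to B$ be a morphism of smooth projective equidimensional varieties, with $\dim M$ even. Let $\Sigma\subset B$ be a finite set of closed points. We assume that every closed point $b\notin\Sigma$ has a neighbourhood over which $M$ carries a vector field $v$ with $d\pi(v)=0$ and with no zero on $M_b$. Since $\pi$ is proper, this is an open condition on $b$, and the assumption is stable under field extension. By Lemma \ref{vectorfield}, $\chi_{k(b)}(M_b)=0$ for $b\notin\Sigma$.

Let $\Lambda\subset T^*B$ be the closed cone of covectors whose pullback vanishes at some point of the fibre. By generic smoothness, $M$ is a finite union of smooth subvarieties, each of which maps smoothly onto a smooth subvariety of $B$. The cone $\Lambda$ lies in the union of the conormal bundles of the latter, so $\dim\Lambda\leq\dim B$.
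\end{notn}

\begin{defn}
A $1$-form $\alpha$ defined near a closed point $b\in B$ is \emph{admissible} at $b$ if all zeros of $\pi^*\alpha$ near $M_b$ lie in $M_b$. Since $\dim\Lambda\le\dim B$, the form $dh$ is admissible when $h$ is a general linear combination of local coordinates. If $b$ is rational, set $\mu_b(\alpha)=\ind_{M_b}(\pi^*\alpha)$. In general, define $\mu_b(\alpha)\in\GW(k(b))$ by first extending scalars to $k(b)$. By (E1), we then have $\ind_{M_b}(\pi^*\alpha)=\Tr_{k(b)/k}\mu_b(\alpha)$.
\end{defn}

\begin{thm}\label{localisation}
For $b\in\Sigma$, the element $\mu_b=\mu_b(\alpha)$ does not depend on $\alpha$. Moreover
$$\chi(M)=\sum_{b\in\Sigma}\Tr_{k(b)/k}\mu_b\ \text{ in }\GW(k),\qquad\text{and}\qquad\mu_b\equiv\chi_{k(b)}(M_b)\pmod{\fa(k(b))}.$$
\end{thm}
\begin{proof}
\emph{Independence of $\alpha$, and the formula in $\W(k)$.} Let $\alpha$ be admissible at $b$, and let $\fm$ be the ideal of $b$. Near $M_b$, the ideal of zeros of $\pi^*\alpha$ contains $\fm^N\OO_M$ for some $N$. Let $\beta\in\fm^{N+1}\Omega^1_B$, and let $I$ be the ideal of zeros of $\pi^*(\alpha+t\beta)$ on $M\times\A^1$. Then $\fm^N\OO\subset I+\fm^{N+1}\OO$. By Nakayama's lemma, $\fm^N\OO\subset I$ near $M_b\times\A^1$. By (E2), the forms $\pi^*\alpha$ and $\pi^*(\alpha+\beta)$ have the same index along $M_b$.

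Now choose an admissible form $\alpha_b$ at each $b\in\Sigma$, and an $N$ which works for all of them. Let $A$ be a sufficiently ample line bundle on $B$, trivialised near $\Sigma$. The sections of $\Omega^1_B\otimes A^2$ which agree with each $\alpha_b$ modulo $\fm_b^{N+1}$ form a non-empty affine space, and their differences generate the bundle outside $\Sigma$. Since $\dim\Lambda\leq\dim B$, a general such section $\sigma$ meets $\Lambda$ over finitely many points. So the zeros of $\pi^*\sigma$ lie in finitely many fibres.

Near a fibre over $b\notin\Sigma$, contraction with $v$ is a surjection $\Omega^1_M\to\OO_M$ which kills $\pi^*\sigma$. By Lemma \ref{cosection} this fibre has index $0$. Therefore $\sum_{b\in\Sigma}\Tr_{k(b)/k}\mu_b(\alpha_b)$ is the Euler number of $\Omega^1_M\otimes\pi^*A^2$. By Lemma \ref{PH} it equals $\chi(M)$ in $\W(k)$. To see that $\mu_b(\alpha_b)$ does not depend on $\alpha_b$, extend scalars to $k(b)$ and vary the form at this one rational point, using the same $A$ for both choices.

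\emph{Ranks.} We claim that $\mu_b$ has rank $e(M_b)$. We may take $k=\mathbb C$ and $\alpha=dh$ with $h(b)=0$. The rank is the degree of the localised top Chern class of $d(h\circ\pi)$. As $\dim M$ is even, by \cite{PPr} (see also \cite{Beh}) this degree is the Euler integral
$$\int_{M_b}\big(1-e(F_x)\big)\,de,$$
where $F_x$ is the Milnor fibre of $h\circ\pi$ at $x$. Nearby cycles commute with proper direct images, so $\int_{M_b}e(F_x)\,de=e(\pi^{-1}(F))$, where $F$ is the Milnor fibre of $h$ at $b$. This is $0$, because $F$ does not meet $\Sigma$. The claim follows. Since $e(M)=\sum_{b\in\Sigma}[k(b):k]\,\mathrm{rank}\,\chi_{k(b)}(M_b)$, the formula for $\chi(M)$ holds in $\GW(k)$.

\emph{The congruence.} Put $\epsilon_b=\mu_b-\chi_{k(b)}(M_b)$, which has rank $0$. Theorem \ref{fubini}$(i)$, applied over $B\setminus\Sigma$, and the formula just proved give
\begin{equation}\label{sumeps}
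\sum_{b\in\Sigma}\Tr_{k(b)/k}\epsilon_b\in\fa(k).
\end{equation}
To isolate one term, we may assume that $b$ is rational. Extend scalars to $k(t)$. For $A$ sufficiently ample, choose a general section $s$ of $A^2$ with value $t$ at $b$ and value $1$ at the other points of $\Sigma$. By Bertini's theorem, the zero schemes of $s$ and of $\pi^*s$ are smooth. So the double cover $B'=\{y^2=s\}$ of $B$ is smooth, and so is $M'=M\times_BB'$.

Vector fields killed by $d\pi$ lift to $M'$. Hence $M'\to B'$ satisfies the assumptions of Notation \ref{abnotn}, with the preimage of $\Sigma$ in place of $\Sigma$. The cover is \'etale over $\Sigma$, so by (E1) the local terms for $M'$ are base changes of those for $M$. Thus \eqref{sumeps} for $M'$ reads
$$\big(\qf2+\qf{2t}\big)\epsilon_b+2\sum_{c\in\Sigma\setminus\{b\}}\Tr_{k(c)/k}\epsilon_c\in\fa(k(t)).$$
The second residue map $\W(k(t))\to\W(k)$ at $t=0$ is $\W(k)$-linear, so it sends $\fa(k(t))$ into $\fa(k)$. It sends the element above to $\qf2\epsilon_b$. Hence $\epsilon_b\in\fa(k)$.
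\end{proof}

\section{Moduli spaces of one-dimensional sheaves}
In this section we apply Theorem \ref{localisation} to the support map of Notation \ref{intronotn}, and compute the local terms at nodal curves.

\subsection{Localisation to the rational cycles}
Let $F$ be a pure one-dimensional sheaf on $X$ with $c_1(F)=L$ and $h^0-h^1=1$. For any polarisation, $F$ is semistable if and only if it is stable, if and only if every subsheaf with smaller support cycle has $h^0-h^1\le0$. So $M$ is smooth, projective and geometrically irreducible of dimension $2g$ (see Section 1 of \cite{Fr}). It carries a universal sheaf, by Section 4.6 of \cite{HL}. The map $\pi:M\to|L|=\PP^g$ sends a sheaf to its Fitting support. The set $R(L)$ is finite, because $X$ is not uniruled and so contains finitely many rational curves of bounded degree.

\begin{prop}\label{fields}
The morphism $\pi$ and the set $\Sigma=R(L)$ satisfy the assumptions of Notation \ref{abnotn}.
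\end{prop}
\begin{proof}
Let $b\notin R(L)$, let $U$ be an affine neighbourhood of $b$, and let $\mathcal C\to U$ be the universal curve. A class $\xi\in H^1(\mathcal C,\OO)$ defines a line bundle on $\mathcal C\times\Spec k[\varepsilon]/(\varepsilon^2)$ which is trivial modulo $\varepsilon$. The universal sheaf is a module over the structure sheaf of its Fitting support, so we can tensor it with this line bundle. The resulting first order deformation is locally trivial, so it has the same Fitting support. It therefore defines a vector field $v_\xi$ on $\pi^{-1}(U)$ with $d\pi(v_\xi)=0$. Its value at a sheaf $F$ with support $C$ is the image of $\xi$ under
$$H^1(C,\OO_C)\to H^1(C,\mathcal End\,F)\hookrightarrow\mathrm{Ext}^1_X(F,F).$$

Let $C$ be the curve at a geometric point over $b$. Let $\nu:\widetilde C\to C$ be the normalisation of a reduced component of positive geometric genus. The map $\nu^*:H^1(C,\OO)\to H^1(\widetilde C,\OO)$ is onto, since $\OO_C\to\nu_*\OO_{\widetilde C}$ has finite cokernel and $H^2$ vanishes on a curve. Top degree cohomology commutes with base change, so we can choose $\xi$ with $\nu^*\xi\neq0$.

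For any $F$ with support $C$, the quotient of $\nu^*F$ by its torsion is a vector bundle $E$ of some rank $r>0$. The composite
$$\OO_C\to\mathcal End\,F\to\nu_*\mathcal End\,E\xrightarrow{\ \mathrm{tr}\ }\nu_*\OO_{\widetilde C}$$
is $r\nu^*$. It follows that $v_\xi(F)\neq0$.
\end{proof}

Thus $\mu_C$ is defined for $C\in R(L)$, and the weight in Notation \ref{intronotn} is $w(C)=\qf{-1}^g\mu_C$.

\subsection{The weight of a nodal curve}

\begin{prop}\label{nodal}
If $C\in R(L)$ is reduced and nodal, then
$$\mu_C=\qf{-1}^g\sum_{T\in\mathcal T(C)}\Tr_{k(T)/k(C)}\Wel(T).$$
\end{prop}
\begin{proof}
We may assume that $k(C)=k$. We first work over $\overline k$. The dual graph $G$ of $C$ is connected, with first Betti number $g$. Taking residues identifies the tangent space $H^0(\OO_C(C))\cong H^0(\omega_C)$ of $|L|$ with $H_1(G,\overline k)$. Let $t_p$ be the smoothing parameter of a node $p$, regarded as a formal function on $|L|$. Then $dt_p$ is a non-zero multiple of the residue at $p$. So if removing a set $Q$ of edges leaves $G$ connected, the $dt_p$ with $p\in Q$ are linearly independent. They form a basis exactly when $G\setminus Q$ is a tree.

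A sheaf $F\in M_C$ is the direct image of a line bundle on the partial normalisation of $C$ at the set $Q$ of nodes where $F$ is not free. As $F$ is stable, $G\setminus Q$ is connected. At $p\in Q$, the versal deformation of the germ of the pair $(C,F)$ is given by the cokernel of the matrix
$$\begin{pmatrix}x&u_p\\v_p&y\end{pmatrix}$$
on the curve $xy=u_pv_p$. There is no obstruction to gluing local deformations of a sheaf on a curve (see Section A of \cite{FGvS}). So, formally at $F$, the space $M$ is smooth over the scheme obtained from $|L|$ by adjoining $u_p,v_p$ with $u_pv_p=t_p$ for $p\in Q$. In particular, a covector at $C$ pulls back to zero at $F$ if and only if it lies in the span of the $dt_p$ with $p\in Q$.

Choose a function $h$ over $k$ such that $dh$ lies in none of the proper subspaces spanned by a set of the $dt_p$. Then $F$ is a critical point of $h\circ\pi$ exactly when the partial normalisation $\nu:T\to C$ at $Q$ is a tree. For each tree there is one such sheaf, namely $\nu_*\OO_T$. To see this, note that a line bundle on $T$ with $h^0-h^1=1$ has a non-zero section. This section generates $\OO_{T'}$ for a subcurve $T'$, which has $h^0-h^1\geq1$. Stability forces $T'=T$, and then the line bundle is $\OO_T$. Conversely $\nu_*\OO_T$ is stable, because its subsheaves with smaller support have no sections.

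At $F=\nu_*\OO_T$, the $2g$ functions $u_p,v_p$ are coordinates on $M$. The quadratic part of $h\circ\pi$ is $\sum_pc_pu_pv_p$ with all $c_p\neq0$. So the zero is simple, and $dh$ is admissible. The tangent space is an orthogonal sum of planes indexed by $Q$. The two isotropic lines in each plane are the extensions of one branch by the other, so Galois permutes them as it permutes the branches. Over $k(T)$, the Hessian is thus a sum of transfers $\Tr_{k(p)/k(T)}$ of binary forms of discriminant $-\alpha_p$. Its discriminant is
$$\prod_pN_{k(p)/k(T)}(-\alpha_p)=(-1)^g\prod_pN_{k(p)/k(T)}(\alpha_p).$$
Summing the indices of these zeros gives the result.
\end{proof}

\begin{rem}
The congruence in Theorem \ref{localisation} is not an equality in general, even for nodal curves. For a rational node the factor of $\mu_C$ is $\qf{-\alpha}$. The corresponding factor in \cite{PP}, which comes from the Euler characteristic of the fibre, is $1+\qf{-2}-\qf{2\alpha}$. The difference is $(\qf2-1)(1+\qf\alpha)$, and this is non-zero for $k=\mathbb Q$ and $\alpha=3$.
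\end{rem}

\section{The motivic Euler characteristic of Hilbert schemes}
We now compute $\chi(M)$ in terms of $\chi(X)$. In place of a birational map between $M$ and $X^{[g]}$, we use an algebraic correspondence.

\begin{thm}[Markman, \cite{Ma}; see Theorem 2.4 of \cite{Ob} and Section 5 of \cite{Fr}]\label{markman}
Let $M_1$ and $M_2$ be fine projective moduli spaces of stable sheaves on a complex $K3$ surface $X$, of dimension greater than $2$, with Mukai vectors $v_1$ and $v_2$. Let $\varphi$ be an isometry of $H^*(X,\mathbb Q)$ for the Mukai pairing, with $\varphi(v_1)=v_2$. Then there is a graded ring isomorphism $\gamma(\varphi):H^*(M_1,\mathbb Q)\to H^*(M_2,\mathbb Q)$ preserving the Poincar\'e pairings. It is induced by the class
$$c_{\dim M_1}\Big(-p_{13*}\big(p_{12}^*((1\otimes\varphi)u_1)^\vee\cdot p_{23}^*u_2\big)\Big),$$
where $p_{ij}$ are the projections of $M_1\times X\times M_2$. Here $u_i$ is the Mukai vector of the universal sheaf, normalised by the exponential of a rational tautological divisor class, and $c_j$ is the polynomial expressing the $j$-th Chern class through the Chern character.
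\end{thm}

\begin{prop}\label{hilb}
We have $\chi(M)=\chi(X^{[g]})$ in $\GW(k)$.
\end{prop}
\begin{proof}
We may assume that $k$ is finitely generated, and embed it in $\mathbb C$. The Mukai vectors of $M$ and $X^{[g]}$ are $v_1=(0,L,1)$ and $v_2=(1,0,1-g)$. Both have square $2g-2$, and $(v_1-v_2)^2=4g-2\neq0$. The reflection $\varphi$ in $v_1-v_2$ sends $v_1$ to $v_2$. It is induced by a cycle on $X\times X$ with rational coefficients, defined over $k$. The universal sheaves are also defined over $k$.

By the formula in Theorem \ref{markman}, $\gamma(\varphi)$ is therefore induced by a cycle on $M\times X^{[g]}$ defined over $k$. This cycle and its transpose are mutually inverse modulo homological equivalence. So it induces an isometry $H^*_{dR}(M/k)\cong H^*_{dR}(X^{[g]}/k)$ of graded spaces.
\end{proof}

\begin{prop}[G\"ottsche formula]\label{goettsche}
There is an equality in $\GW(k)[[t]]$:
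$$\sum_{n\geq0}\qf{-1}^n\chi(X^{[n]})\,t^n=\prod_{m=1}^\infty\ \prod_{i=1}^{24}\ \sum_{j=0}^\infty\qf{j!\,(-ma_i)^j}\,t^{mj}.$$
\end{prop}
\begin{proof}
Let $\mathfrak q_m(a):H^*(X^{[n]})\to H^*(X^{[n+m]})$ be the creation operators of Nakajima \cite{Na} and Grojnowski \cite{Gr}. They commute, and they freely generate $\bigoplus_nH^*(X^{[n]})$ from the unit of $X^{[0]}$. By \cite{Na} and \cite{ES}, their adjoints for the Poincar\'e pairing satisfy
$$[\mathfrak q_m(a)^\dagger,\mathfrak q_{m'}(b)]=\delta_{mm'}(-1)^{m-1}m\,(a,b).$$
These operators are induced by incidence correspondences defined over $k$. So the same statements hold in de Rham cohomology over $k$.

Choose an orthogonal basis $e_1,\dots,e_{24}$ of $H^*_{dR}(X/k)$ with $(e_i,e_i)=a_i$. The vectors $\prod_{m,i}\mathfrak q_m(e_i)^{j_{m,i}}\cdot1$ with $\sum mj_{m,i}=n$ then form an orthogonal basis of $H^*_{dR}(X^{[n]}/k)$. Such a vector has square
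$$\prod_{m,i}j_{m,i}!\,\big((-1)^{m-1}ma_i\big)^{j_{m,i}}=(-1)^n\prod_{m,i}j_{m,i}!\,(-ma_i)^{j_{m,i}}.$$
There is no odd cohomology, so $\chi(X^{[n]})$ is the class of this diagonal form.
\end{proof}

\section{The arithmetic Yau--Zaslow formula in all classes}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fields}, Theorem \ref{localisation} applies to $\pi:M\to|L|$. Together with Proposition \ref{hilb} it gives
$$\sum_{C\in R(L)}\Tr_{k(C)/k}w(C)=\qf{-1}^g\chi(M)=\qf{-1}^g\chi(X^{[g]}).$$
Part $(i)$ now follows from Proposition \ref{goettsche}. Part $(ii)$ is the congruence in Theorem \ref{localisation}, and part $(iii)$ is Proposition \ref{nodal}.
\end{proof}

\begin{rem}
Taking ranks in Theorem \ref{main} gives the series of Theorem \ref{complex}, with each geometric rational cycle $C$ counted $e(M_C)$ times.

Now let $k$ be real closed, and let $a$ be the Euler characteristic of $X(k)$. Then $\fa(k)=0$, so for a rational cycle $C$ defined over $k$ the signature of $w(C)$ is $(-1)^g$ times the Euler characteristic of $M_C(k)$. Exactly $(24-a)/2$ of the $a_i$ are negative. Taking signatures therefore gives the coefficient of $t^g$ in
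$$\prod_{m\geq1}(1+t^m)^{-a}\,(1-t^{2m})^{-(24-a)/2},$$
which is the series of \cite{KR}.
\end{rem}

\end{document}
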